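\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{{\bf u}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Topological Regularity of One-phase Free Boundaries]{Topological Regularity of One-phase Free Boundaries on Three-dimensional RCD Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

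\begin{abstract}
We study minimizers of the vector-valued one-phase Bernoulli functional on a non-collapsed $RCD(K,N)$ space without boundary. Their free boundaries are known to be manifolds outside a closed set of dimension at most $N-3$. We prove that no exceptional set is needed when $N=3$. Every point of the free boundary, including those where the space is singular, has a neighborhood which is quasisymmetrically, hence biH\"older, homeomorphic to a disk. An example shows that this fails for every $N\gs4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The one-phase problem of Alt-Caffarelli \cite{AC81} can be posed on any space carrying a Dirichlet energy. Let $(X,d,\mathscr H^N)$ be a non-collapsed $RCD(K,N)$ space, let $\Omega\subset X$ be a bounded domain, and let $Q\in C(\Omega)$ lie between two positive constants. A map $\bu\in W^{1,2}(\Omega,[0,\infty)^m)$ is a \emph{minimizer} if it minimizes
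\[
J_Q(\bu)=\int_\Omega\big(|\nabla\bu|^2+Q\chi_{\{|\bu|>0\}}\big)\,{\rm d}\mathscr H^N
\]
among such maps with the same boundary values. We write $P=\{|\bu|>0\}$ for the positivity set and $F=\partial P\cap\Omega$ for the \emph{free boundary}, with the distance restricted from $X$.

\subsection{Known results on the free boundary}
In $\R^3$, with $Q$ H\"older continuous, the whole free boundary is a $C^{1,\alpha}$ surface. This is due to Caffarelli-Jerison-Kenig \cite{CJK04} for $m=1$; see \cite{CSY18} for $m\gs2$. The theory on $RCD$ spaces was founded by Chan-Zhang-Zhu.

\begin{theorem}[Chan-Zhang-Zhu {\cite[Theorem 1.9]{CZZ}}]\label{thm:czz}
Suppose that $\Omega\cap\partial X=\emptyset$. Outside a relatively closed set of Hausdorff dimension at most $N-3$, the free boundary of a minimizer is Reifenberg flat, and so is a biH\"older $(N-1)$-manifold.
\end{theorem}

Later, Lin \cite{Lin23} extended the Lipschitz regularity of minimizers to collapsed spaces. Wang \cite{W26} lowered the bound to $N-5$ on limits of manifolds with two-sided Ricci bounds. Bellati-Wang \cite{BW26} replaced the Hausdorff dimension by the Minkowski dimension for limits of minimizers on non-collapsed Ricci limit spaces.

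Under a lower Ricci bound, flatness does fail already for $N=3$. An example is $u(t,y)=t^+$ on the product of $\R$ with a two-dimensional cone. The free boundary can also pass through the vertex of a cone which splits no line \cite{All17}. The results above give no information on the topology of $F$ at such points. Even at an isolated one, several sheets might meet, or handles might accumulate.

\subsection{The main results}
We show that none of this happens. A metric space is \emph{$\Lambda$-linearly contractible} if each ball $B_r(y)$ is contractible in $B_{\Lambda r}(y)$. It is \emph{locally linearly contractible} if, for $y$ in any compact set, this holds with some $\Lambda$ and all small $r$.

\begin{theorem}[Regularity of the whole free boundary]\label{thm:main}
Let $(X,d,\mathscr H^3)$ be an $RCD(K,3)$ space, let $\Omega$ and $Q$ be as above with $\Omega\cap\partial X=\emptyset$, and let $\bu$ be a minimizer of $J_Q$. Then:
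\begin{enumerate}
\item $F$ is a topological surface without boundary;
\item $F$ is locally linearly contractible;
\item every point of $F$ has a neighborhood in $F$ which is quasisymmetrically, and hence biH\"older, homeomorphic to the unit disk.
\end{enumerate}
\end{theorem}

The hypotheses are those of Theorem \ref{thm:czz} with $N=3$. In particular, $X$ need not be a manifold or a limit of manifolds. The theorem is deduced from the following statement on blow-up limits.

\begin{theorem}[Global minimizers]\label{thm:global}
Let $(Y,d,\mathscr H^3)$ be an $RCD(0,3)$ space without boundary, with $\mathscr H^3(B_r)\gs vr^3$ for all balls and some $v>0$. Let $\bu:Y\to[0,\infty)^m$ be a Lipschitz map which minimizes $J_1$ on every ball and has $F\ne\emptyset$. Then $Y$ is homeomorphic to $\R^3$, and $F$ is homeomorphic to $\R^2$ and is $\Lambda(v)$-linearly contractible.
\end{theorem}

Three is the largest dimension in which Theorem \ref{thm:main} holds.

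\begin{example}
For $N\gs4$, the space $\R^{N-3}\times C(\mathbb{RP}^2)$ is a non-collapsed $RCD(0,N)$ space without boundary. The function $x_1^+$ minimizes $J_1$, because it does so on every line parallel to the $x_1$-axis. Its free boundary $\R^{N-4}\times C(\mathbb{RP}^2)$ is not a manifold.
\end{example}

\begin{remark}
In any dimension, a blow-up limit which is invariant along a factor $\R^{N-3}$ restricts to a three-dimensional minimizer \cite[Section 8]{CZZ}. By Theorem \ref{thm:global}, its free boundary is homeomorphic to $\R^{N-1}$. We make no new claim on $F$ itself for $N\gs4$.
\end{remark}

\subsection{The method}
A handle of $F$ produces a harmonic one-form $\omega$ on $P$ which is tangent to $F$, and we show that minimality forces $\omega=0$. This strategy comes from the work of Palmer \cite{Pal91} and Cao-Shen-Zhu \cite{CSZ97} on stable minimal hypersurfaces. Here Bochner's formula for $\omega$ involves the full second fundamental form of $F$, while the stability inequality of \cite{CJK04} controls only its trace. We therefore add Bochner's formula for $\nabla u\times\omega$, much as Ros \cite{Ros06} pairs a form with its conjugate on a minimal surface.

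Three steps make this work. We prove that formula on $RCD(0,3)$ spaces (Section \ref{sec:cross}). We estimate $\omega$ near a non-smooth free boundary (Section \ref{sec:bdry}). We then find a combination in which the terms containing $\nabla^2u$ have the right sign (Section \ref{sec:liou}). The passage from blow-up limits to $F$ follows the controlled topology of \cite{Pet90,GPW90}.

\section{Preliminaries}

We write $|A|=\mathscr H^3(A)$, and integrals are taken with respect to $\mathscr H^3$. In Sections 2--7, $Y$ is a space as in Theorem \ref{thm:global}, and constants may depend on $v$.

\subsection{Non-collapsed spaces}\label{ss:spaces}
For fixed $v$, these spaces form a compact class under pointed Gromov-Hausdorff convergence, and volume is continuous \cite{DPG18}. The absence of boundary passes to limits, also locally \cite{BNS22}. Tangent cones, at a point or at infinity, are metric cones $C(Z)$ \cite{DPG16}. Here $Z$ is a closed Alexandrov surface of curvature $\gs1$ \cite{Ket15a,LS23}, so it is homeomorphic to $\mathbb S^2$ or $\mathbb{RP}^2$. We use two topological facts.
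\begin{enumerate}
\item[(T1)] \cite{BBP24} Limits of orientable spaces are orientable. If balls of a fixed radius about the base points are non-orientable, then so is the limit. (Orientability refers to the manifold part.)
\item[(T2)] \cite[Theorems 1.8 and 1.9]{BPS24} If all tangent cones at points of $Y$ have cross-section homeomorphic to $\mathbb S^2$, then $Y$ is homeomorphic to $\R^3$.
\end{enumerate}

\subsection{Calculus}
We use freely the Poincar\'e, Sobolev, mean value and weak Harnack inequalities \cite{BB11}, the interior gradient estimates for functions with bounded Laplacian \cite{Jia14}, and Lipschitz cut-off functions with bounded Laplacian \cite{MN19}. On converging spaces, locally bounded harmonic functions subconverge locally uniformly and strongly in $W^{1,2}_{\rm loc}$. Every harmonic function on a ball of the limit is such a limit on smaller balls \cite{AH18}.

Put $\mathcal W=W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$. For $V\in L^2_{\rm loc}$ and $g\in L^1_{\rm loc}$, the inequality $\dv V\gs g$ means $-\int\ip V{\nabla\phi}\gs\int\phi g$ for all compactly supported $0\ls\phi\in\mathcal W$. It implies $\dv(\lambda V)\gs\lambda g+\ip{\nabla\lambda}V$ for $0\ls\lambda\in\mathcal W$.

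The tangent module has rank three. A harmonic function has a symmetric trace-free Hessian in $L^2_{\rm loc}$, and the Leibniz rules hold \cite{Gig18,Han18,DPG18}. Let $V=\sum g_i\nabla h_i$ be a finite sum with $g_i\in\mathcal W$ and $h_i$ harmonic. The non-negativity of the Ricci tensor \cite[Section 3.6]{Gig18} reads
\begin{equation}\label{eq:boch}
\dv(\nabla_VV-V\dv V)\gs\tr\big((\nabla V)^2\big)-(\dv V)^2 .
\end{equation}
For harmonic functions $u$ and $f$ we always write
\[
p=\nabla u,\quad U=\nabla^2u,\quad \omega=\nabla f,\quad M=\nabla^2f,\quad s=\ip p\omega .
\]
Thus $\nabla s=Mp+U\omega$, $\dv(Up)\gs|U|^2$ and $\dv(M\omega)\gs|M|^2$. The Lie bracket of the divergence-free fields $p,\omega$ is $Mp-U\omega$. So for $g\in\mathcal W$,
\begin{equation}\label{eq:comm}
\dv\big(\ip\omega{\nabla g}p-\ip p{\nabla g}\omega\big)=\ip{Mp-U\omega}{\nabla g},\qquad \dv(Mp-U\omega)=0 .
\end{equation}
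(The first identity holds for test functions $g$, and in general by density. Integrating it for compactly supported $g$ gives the second.) In particular,
\begin{equation}\label{eq:laps}
\Delta s=2\dv(U\omega).
\end{equation}

\subsection{Minimizers}
We call a map as in Theorem \ref{thm:global} a \emph{global minimizer}, and put $E=Y\setminus P$. Its \emph{rescaling at $(y,r)$} is $(Y,d/r,\bu/r,y)$. The following facts are taken from \cite{CZZ}, in scale-invariant form. Their constants depend on $v$, $m$ and the Lipschitz constant.
\begin{enumerate}
\item[(M1)] (Sections 4--6 there.) The components of $\bu$ are subharmonic, and harmonic in $P$. We have $|F|=0$. For $y\in F$, $\sup_{B_r(y)}|\bu|\gs cr$, and both $P$ and $E$ have measure at least $cr^3$ in $B_r(y)$. For every ball and every $t>0$,
\begin{equation}\label{eq:layer}
|B_r\cap\{0<|\bu|<tr\}|\ls Ctr^3 .
\end{equation}
\item[(M2)] (Theorems 1.4 and 7.1 there.) Uniformly Lipschitz global minimizers, based at free boundary points, subconverge to a global minimizer. The convergence is locally uniform and strong in $W^{1,2}_{\rm loc}$, and the free boundaries converge in the local Hausdorff sense. The same holds, up to a constant factor, for rescalings at $(y_j,r_j)$ of a minimizer as in Theorem \ref{thm:main}, if $r_j\to0$ and the $y_j$ lie in a compact subset of $F$. Then $v$ depends only on that subset.
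\item[(M3)] (Corollary 1.11 there.) The points of $F$ at which $Y$ has a non-Euclidean tangent cone form a set of Hausdorff dimension $0$.
\item[(M4)] (Lemma A.3 there.) On a cone whose vertex lies in $F$, the Weiss density at the vertex is monotone, and it is constant only if $\bu$ is homogeneous of degree one.
\end{enumerate}

Fix $y\in F$. A blow-up at $y$ lives on a cone, and a second blow-up is homogeneous by (M4), because the Weiss density is bounded. The same applies to blow-downs. So a diagonal argument gives sequences $r_j\to0$ and $r_j\to\infty$ along which the rescalings at $(y,r_j)$ converge to a homogeneous minimizer. We call them \emph{conical sequences}.

For a homogeneous minimizer on $C(Z)$, let $D=P\cap Z$ and $\Gamma=\partial D\neq\emptyset$. By (M3) and dilation invariance, $C(Z)$ has Euclidean tangent cones at all points of $F$ other than the vertex.

\section{Gradient bound and stability of global minimizers}

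In this section we reduce to the case $m=1$ and derive a stability inequality which needs no smoothness of $F$.

\begin{definition}
Let $O\subset Y$ be open. A \emph{Dirichlet solution} in $O$ is a function $h\in W^{1,2}_{\rm loc}(O)$, harmonic in $P\cap O$, with $\zeta h\in W^{1,2}_0(P)$ for all $\zeta\in Lip_0(O)$. A \emph{Neumann solution} in $O$ is a function $f\in W^{1,2}(P\cap O)$ with $\int_P\ip{\nabla f}{\nabla\phi}=0$ for all $\phi\in W^{1,2}(P)$ vanishing outside a compact subset of $O$.
\end{definition}

The positive part of a Dirichlet solution is subharmonic in $O$. The components of $\bu$ are Dirichlet solutions. The next iteration is modelled on \cite{DSS20}.

\begin{lemma}[Comparison]\label{lem:comp}
Let $u=\sum u_i$ and $z\in P$. Every Dirichlet solution $h$ in $B_r(z)$ satisfies $|h(z)|\ls Cr^{-1}u(z)\sup_{B_r(z)}|h|$.
\end{lemma}

\begin{proof}
Suppose that $h\ls ar$ in $B_r(z)$. Then $(h-Lau)^+$ is subharmonic, is at most $ar$, and vanishes outside $\{0<u<r/L\}$. For a large constant $L$, \eqref{eq:layer} and the mean value inequality give $h-Lau\ls\frac a2\cdot\frac r2$ in $B_{r/2}(z)$. Repeating this, we get $h(z)\ls2Lau(z)$. The same applies to $-h$.
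\end{proof}

\begin{lemma}\label{lem:conn}
We have $\bu=|\bu|\xi$ for a constant unit vector $\xi$, and $P$ is connected. For $y\in F$ there are arbitrarily small $r$ such that $P\cap B_r(y)$ lies in one component of $P\cap B_{3r}(y)$.
\end{lemma}

\begin{proof}
Suppose first that $\bu$ is homogeneous. Let $D_1$ be a component of $D$, and choose $c_i$ so that $\psi=u_i-c_iu\chi_{D_1}$ has mean zero on $Z$. Since $\psi\in W^{1,2}_0(D)$ and $-\Delta_Z\psi=2\psi$ in $D$, we have $\int_Z|\nabla\psi|^2=2\int_Z\psi^2$. By the Lichnerowicz-Obata theorem \cite{Ket15b}, $\psi$ is a multiple of the cosine of a distance function. As $Z\setminus D$ has positive measure, $\psi=0$. So $D=D_1$ and $\bu=|\bu|\xi$.

In general, take a conical sequence $r_j\to\infty$ at $y$, and let $\xi$ be the vector of its limit. For $e\perp\xi$ we have $e\cdot\bu=o(r_j)$ on $B_{r_j}(y)$. Hence $e\cdot\bu=0$ by Lemma \ref{lem:comp}.

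Finally, take any conical sequence at $y$ and any $t>0$. Since $D$ is connected, for large $j$ the set $\{u\gs tr_j\}\cap B_{2r_j}(y)$ lies in one component $P_j$ of $P\cap B_{3r_j}(y)$. Lemma \ref{lem:comp}, applied to $h=u\chi_{P\setminus P_j}$, gives $h\ls Ctu$ on $B_{r_j}(y)$. For small $t$ this means $P\cap B_{r_j}(y)\subset P_j$. Both remaining assertions follow.
\end{proof}

Until Section \ref{sec:main} we may therefore assume that $\bu=u$ is scalar. A global minimizer on $\R^3$ equals $x_3^+$ in suitable coordinates \cite{CJK04}.

\begin{lemma}[Gradient bound]\label{lem:grad}
We have $|\nabla u|\ls1$, and $c\,d(\cdot,F)\ls u\ls d(\cdot,F)$ on $P$.
\end{lemma}

\begin{proof}
Let $L=\|\nabla u\|_\infty$. The function $L^2-|\nabla u|^2\gs0$ is superharmonic in $P$. Choose $z_j\in P$ so that its essential infimum on $B_{d_j/2}(z_j)$ tends to $0$, where $d_j=d(z_j,F)$. Rescale by $d_j$ at a nearest point of $F$, and pass to a limit. By the weak Harnack inequality and Lemma \ref{lem:conn}, the limit has gradient of norm $L$ on its whole positivity set. This property persists under blow-up. Take a homogeneous blow-up, and blow it up at a point of $\Gamma$. The result is $x_3^+$, so $L=1$.

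The lower bound for $u$ follows from the Harnack inequality and \eqref{eq:layer}.
\end{proof}

On $P$ we set
\[
w=1-|p|^2\in[0,1].
\]
Fix a smooth non-decreasing $\theta$ with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Put $\theta_t=\theta(u/t)$. Primes on functions of $u$ denote derivatives in $u$.

\begin{lemma}[Stability]\label{lem:stab}
Let $0<\eps\ls1$, and let $\psi\in\mathcal W(P)$ have bounded support. Then
\begin{equation}\label{eq:stab}
\int_Pu^{\eps-2}w\psi^2\ls\frac4{\eps(2-\eps)}\int_Pu^\eps|\nabla\psi|^2 .
\end{equation}
Moreover, for each ball $B$, each $t\in(0,1)$ and each $\kappa>0$,
\begin{equation}\label{eq:wU}
\int_{B\cap\{0<u<t\}}w\ls C_Bt^2,\qquad\int_{B\cap P}u^\kappa|U|^2<\infty .
\end{equation}
For functions with bounded support, we have
\begin{align}
\|\phi/u\|_{L^2(P)}&\ls C\|\nabla\phi\|_{L^2(P)}\quad\text{if }\phi\in W^{1,2}_0(P),\label{eq:hardy}\\
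\|\phi\|_{L^6(P)}&\ls C\|\nabla\phi\|_{L^2(P)}\quad\text{if }\phi\in W^{1,2}(P).\label{eq:sob}
\end{align}
\end{lemma}

\begin{proof}
Let $0\ls\phi\in\mathcal W(P)$ have bounded support. We claim that, for $t>0$,
\begin{equation}\label{eq:stab0}
\int_{\{0<u\ls t\phi\}}w\ls t^2\int_{\{u>t\phi\}}|\nabla\phi|^2 .
\end{equation}
We may assume that the right side is finite. Then $k=\min\{u,t\phi\}$ lies in $W^{1,2}_0(P)$, since $0\ls k\ls u$. So $\int\ip p{\nabla k}=0$. The inequality $J_1(u)\ls J_1(u-k)$ now reads $|\{0<u\ls t\phi\}|\ls\int|\nabla k|^2$, which is \eqref{eq:stab0}.

Take $\phi=|\psi|^{2/(2-\eps)}$, multiply \eqref{eq:stab0} by $t^{\eps-3}$, and integrate over $t>0$. This gives \eqref{eq:stab}. Taking a cut-off function for $\phi$ gives the first part of \eqref{eq:wU}. Next test $2|U|^2\ls-\Delta w$ with $\theta_{t/2}-\theta_{2t}$ times a cut-off function with bounded Laplacian. We get $\int_{B\cap\{t<u<2t\}}|U|^2\ls C_B$, and a dyadic sum gives the second part.

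For $\phi\in Lip_0(P)$, testing $\Delta u=0$ with $\phi^2/u$ gives
\begin{equation}\label{eq:hardy0}
\int|p|^2\phi^2/u^2\ls4\int|\nabla\phi|^2 .
\end{equation}
Adding \eqref{eq:stab} with $\eps=1$ and $\psi=\phi u^{-1/2}$ yields \eqref{eq:hardy}.

Finally, let $0\ls\phi\in W^{1,2}(P)$ be bounded. Since $|p|\ls|p|^2+w$,
\[
\int\phi|\nabla\theta_t|\ls-\int\theta_t\ip p{\nabla\phi}+\int\phi\,\theta_t'w\ls\int_P|\nabla\phi|+O(t).
\]
The Sobolev inequality of $Y$, applied to $\phi\theta_t$, gives $\|\phi\|_{L^{3/2}(P)}\ls C\|\nabla\phi\|_{L^1(P)}$. Applying this to $\phi^4$ and using truncations proves \eqref{eq:sob}.
\end{proof}

\section{A Bochner inequality for cross products}\label{sec:cross}

In this section $u$ and $f$ are arbitrary harmonic functions on an open set $O\subset Y$. Using a measurable orientation, define pointwise
\[
\eta=p\times\omega,\qquad\nabla_e\eta=Ue\times\omega+p\times Me,\qquad G=|\eta|^2=|p|^2|\omega|^2-s^2 .
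\]
Put $A=\nabla_\eta\eta$ and $I=\tr((\nabla\eta)^2)$. Since $U$ and $M$ are symmetric and trace-free, we have $\tr\nabla\eta=0$ and
\begin{align}
A={}&|p|^2M\omega+|\omega|^2Up-s(Mp+U\omega)\label{eq:A}\\
&+\big(M(p,p)-U(p,\omega)\big)\omega+\big(U(\omega,\omega)-M(p,\omega)\big)p,\notag\\
I={}&|p|^2|M|^2+|\omega|^2|U|^2-2|Mp|^2-2|U\omega|^2-2s\ip MU\label{eq:I}\\
&+2\ip{M\omega}{Up}+2\ip{Mp}{U\omega}.\notag
\end{align}
In particular, $A$ and $I$ do not depend on the orientation.

\begin{proposition}\label{prop:cross}
We have $\dv A\gs I$ in $O$.
\end{proposition}

Formally this is \eqref{eq:boch} for $V=\eta$. A proof is needed because $\eta$ is not known to have the form required there.

\begin{proof}
Put $T(\phi)=-\int(\ip A{\nabla\phi}+\phi I)$. Fix $0\ls\phi\in\mathcal W$ with compact support in an open set $O'\Subset O$, and fix $\ell>0$. Constants may depend on these data and on $u,f$.

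(i) Let $h$ be harmonic on a ball in $O$, and let $J_h=\ip{\nabla h}\eta^2$ be the Gram determinant of $p,\omega,\nabla h$. The field $V=\ip{\nabla h}\eta\eta$ is a combination of these three gradients, with coefficients polynomial in their inner products. So \eqref{eq:boch} applies to it. By the Leibniz rule,
\[
\nabla_VV-V\dv V=J_hA,\qquad\tr\big((\nabla V)^2\big)-(\dv V)^2=J_hI+\ip{\nabla J_h}A .
\]
Hence $T(\varphi J_h)\gs0$ whenever $0\ls\varphi\in\mathcal W$ is compactly supported in the ball. We shall glue such functions $J_h$.

(ii) We first find $h$ with $\nabla h$ nearly orthogonal to $p$ and $\omega$. Call a harmonic function $h$ on $B_r(z)$ \emph{admissible} if $|\nabla h|\ls2$ and $\fint_{B_{r/2}(z)}|\nabla h|^2=1$. Write $a=\ip{\nabla h}p$ and $b=\ip{\nabla h}\omega$, and set
\begin{gather*}
\sigma(z,r)^2=\min\Big\{1,\ \inf_{h\ \rm admissible}\fint_{B_r(z)}(a^2+b^2)\Big\},\\
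\bar G(z,r)=\fint_{B_r(z)}G,\qquad\mathcal E(z,r)=\frac1r\int_{B_{Lr}(z)}(|U|^2+|M|^2).
\end{gather*}
We claim that, for some $L\gs1$,
\begin{equation}\label{eq:decay}
\sigma(z,r/4)\ls\tfrac1{16}\sigma(z,r)+L\,\mathcal E(z,r)^{1/2}\quad\text{if }B_{Lr}(z)\subset O'\text{ and }\bar G(z,r)\gs\ell .
\end{equation}

Otherwise, take counterexamples with $L=j\to\infty$, rescale them to $r=1$, and let $\sigma_j$ be the left side. Then $\mathcal E_j^{1/2}\ls\sigma_j/j$. By the Poincar\'e inequality, the rescaled $u,f$ subconverge, modulo constants, to entire harmonic functions with a constant nondegenerate Gram matrix. The limit space thus splits off $\R^2$ \cite[Lemma 1.21]{AnBS19}. It has no boundary and has Euclidean volume growth, so it is $\R^3$. The limits $p,\omega$ are constant vectors, which we take to span $\{x_3=0\}$.

If harmonic functions $h_j$ converge to $\pm x_3$, then the subharmonic functions $(|\nabla h_j|^2-1)^+$ tend to $0$ locally uniformly. So normalized harmonic approximations of $x_3$ are admissible, and $\sigma_j\to0$.

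Now choose admissible $h_j$ on $B_1$ with $\fint(a_j^2+b_j^2)\ls(16\sigma_j)^2$. Their limit is harmonic and depends only on $x_3$, so it is $\pm x_3$ plus a constant. By \eqref{eq:laps} and the Leibniz rule,
\begin{equation}\label{eq:ab}
\begin{gathered}
\Delta a=2\dv(U\nabla h),\qquad\Delta b=2\dv(M\nabla h),\\
\ip\omega{\nabla a}-\ip p{\nabla b}=\ip{U\omega-Mp}{\nabla h}.
\end{gathered}
\end{equation}
Therefore $a_j/\sigma_j$ and $b_j/\sigma_j$ are bounded in $W^{1,2}_{\rm loc}(B_1)$. They subconverge strongly in $L^2_{\rm loc}$ to harmonic functions $a_*,b_*$ with $\partial_\omega a_*=\partial_pb_*$.

Integration on horizontal disks gives $k$ with $\partial_pk=a_*$ and $\partial_\omega k=b_*$. Since $\Delta k$ depends only on $x_3$, we can make $k$ harmonic by subtracting a function of $x_3$. Let $k_j$ be harmonic approximations of $k$ on $B_{1/2}$. After normalization, $h_j-\sigma_jk_j$ is admissible on $B_{1/4}$, and it shows that $\sigma_j=o(\sigma_j)$. This contradiction proves \eqref{eq:decay}.

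(iii) Put $\rho=(\bar G-\ell)^+\sigma$. The Poincar\'e inequality gives $|\bar G(z,r/4)-\bar G(z,r)|\ls C\mathcal E(z,r)^{1/2}$. Hence $\rho(z,r/4)\ls\frac1{16}\rho(z,r)+C\mathcal E(z,r)^{1/2}$, with no condition on $\bar G$. We iterate from a fixed small scale $r_0$. For $z\in\supp\phi$,
\[
\rho(z,r)\ls Cr^2+C\sum_{i\gs1,\ 4^ir\ls r_0}16^{-i}\mathcal E(z,4^ir)^{1/2}.
\]
Let $\{z_\alpha\}$ be a maximal $r/10$-separated subset of $\supp\phi$. Counting overlaps gives $\sum_\alpha r\,\mathcal E(z_\alpha,4^ir)\ls C16^i$. So by Minkowski's inequality,
\begin{equation}\label{eq:sum}
\sum_\alpha r\xi_\alpha\ls C,\qquad\text{where }\ \xi_\alpha=\rho(z_\alpha,r)^2+\mathcal E(z_\alpha,r)+r^4 .
\end{equation}

Call $\alpha$ \emph{good} if $\bar G(z_\alpha,r)\gs2\ell$ and $\xi_\alpha\ls c$, where $c$ is small. For good $\alpha$, choose an admissible $h$ on $B_r(z_\alpha)$ with $\fint(a^2+b^2)\ls C\xi_\alpha$. Let $B_\alpha=B_{r/2}(z_\alpha)$. By \eqref{eq:ab} and Caccioppoli's inequality, $r^2\fint_{B_\alpha}(|\nabla a|^2+|\nabla b|^2)\ls C\xi_\alpha$.

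A trace-free symmetric $3\times3$ matrix is determined by its action on a plane. Thus
\[
G|\nabla^2h|\ls C(|\nabla^2h\,p|+|\nabla^2h\,\omega|)\ls C(|\nabla a|+|\nabla b|+|U|+|M|),
\]
and so $r^2\fint_{B_\alpha}|\nabla(GJ_h)|^2\ls C\xi_\alpha$. Also $GJ_h=G^2|\nabla h|^2+O(a^2+b^2)$, so the mean of $GJ_h$ on $B_\alpha$ is at least $\ell^2$ if $c$ is small. Let $g_\alpha$ be $GJ_h$ divided by this mean. If $\alpha$ is not good, put $g_\alpha=0$.

Let $\beta=\theta(G/3\ell)$. For every $\alpha$,
\[
\fint_{B_\alpha}\big(|\beta(g_\alpha-1)|^2+r^2|\nabla(\beta(g_\alpha-1))|^2\big)\ls C\xi_\alpha .
\]
For good $\alpha$ this is the Poincar\'e inequality. If $\xi_\alpha>c$, it is clear. If $\bar G(z_\alpha,r)<2\ell$, it follows from $\beta\ls|G-\bar G(z_\alpha,r)|/\ell$.

Take a partition of unity $\{\varphi_\alpha\}$ on $\supp\phi$, subordinate to $\{B_\alpha\}$, with $|\nabla\varphi_\alpha|\ls C/r$. By \eqref{eq:sum}, the functions $\phi_r=\phi\beta\sum\varphi_\alpha g_\alpha$ are bounded in $L^\infty\cap W^{1,2}$ and converge to $\phi\beta$ in $L^2$ as $r\to0$. By (i), $T(\phi_r)\gs0$. Since $A\in L^2_{\rm loc}$ and $I\in L^1_{\rm loc}$, we get $T(\phi\beta)\gs0$.

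(iv) Finally let $\ell\to0$. We have $|\nabla\beta||A|\ls C|\nabla\eta|^2\chi_{\{0<G<6\ell\}}$ with an absolute constant. By locality of the gradient, applied to the components of $p\wedge\omega$, we have $\nabla\eta=0$ almost everywhere on $\{G=0\}$. So $T(\phi\beta)\to T(\phi)$.
\end{proof}

\section{Harmonic functions near the regular part of the free boundary}\label{sec:bdry}

We return to a scalar global minimizer $u$. For $y\in F$, call $(y,r)$ \emph{$\delta$-regular} if $|B_{r/\delta}(y)|>(1-\delta)\frac{4\pi}3(r/\delta)^3$. This condition is open in $y$. By the Bishop-Gromov inequality, it persists when $r$ decreases. Let $S$ be the set of $y\in F$ for which no $(y,r)$ is $\delta$-regular. Then $S$ is closed, and it has Hausdorff dimension $0$ by (M3).

Rescalings at $\delta_j$-regular pairs with $\delta_j\to0$ subconverge to $(\R^3,x_3^+)$. So for small $\delta$, the set $F\cap B_r(y)$ is close to a flat disk whenever $(y,r)$ is $\delta$-regular. We take $\delta$ so small that the following hold.
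\begin{enumerate}
\item[(R1)] $F\setminus S$ is a topological surface. This is Reifenberg's theorem \cite[Appendix 1]{CC97}.
\item[(R2)] Let $y\in F$, and suppose that $(y',r)$ is $\delta$-regular for all $y'\in F\cap B_r(y)$. Then $F\cap B_{r/10}(y)$ lies in one path component of $F\cap B_r(y)$. This follows by inserting approximate midpoints repeatedly.
\end{enumerate}

\begin{lemma}[Boundary estimates]\label{lem:bdry}
Let $0<\kappa<1/10$. If $\delta=\delta(\kappa,v)$ is small, then the following hold in $P$ near each $y_0\in F\setminus S$.
\begin{enumerate}
\item If $h$ is a Dirichlet solution near $y_0$, then $|h/u|\ls C$ and $|\nabla(h/u)|\ls Cu^{-\kappa}$.
\item If $f$ is a Neumann solution near $y_0$, then $|\nabla f|\ls Cu^{-\kappa}$.
\item For such $f$, the function $u^{4\kappa-2}s^2$ is integrable, where $s=\ip p{\nabla f}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that there are $\vartheta\in(0,1/4)$ and $\delta$ such that, for balls centered at $y$ with $(y,r)$ $\delta$-regular,
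\begin{align*}
\inf_c\sup_{B_{\vartheta r}}|h-cu|&\ls\vartheta^{2-\kappa}\inf_c\sup_{B_r}|h-cu|,\\
\inf_c\int_{P\cap B_{\vartheta r}}|f-c|^2&\ls\vartheta^{5-2\kappa}\inf_c\int_{P\cap B_r}|f-c|^2 .
\end{align*}
For $(\R^3,x_3^+)$, reflection gives these inequalities with factors $C\vartheta^2$ and $C\vartheta^5$. This fixes $\vartheta$. It remains to see that normalized solutions on $B_1$ are compact as $\delta\to0$.

If $|h_j|\ls1$, then $|h_j|\ls Cu_j$ on $B_{1/2}$ by Lemma \ref{lem:comp}. So the $h_j$ subconverge uniformly there to a Dirichlet solution.

If $\int_{P_j\cap B_1}f_j^2\ls1$, then Caccioppoli's inequality and \eqref{eq:sob} bound $f_j$ in $W^{1,2}\cap L^6$ on $P_j\cap B_{1/2}$. The $f_j$ subconverge on $\{u_j>t\}\cap B_{1/2}$ for each $t>0$, and the remaining layer has measure $O(t)$. So they converge in $L^2$, and the limit is a Neumann solution. The claim follows.

Now let $z\in P$ be near $y_0$, and put $d=d(z,F)$. Iterate the claim at a point of $F$ nearest to $z$, down to scale $2d$. The interior gradient estimate and Lemma \ref{lem:comp} give, near $z$ and for a suitable $c$,
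\[
|\nabla f|\ls Cd^{-\kappa},\qquad|\nabla(h-cu)|+|h/u-c|\ls Cd^{1-\kappa}.
\]
Since $u\nabla(h/u)=\nabla(h-cu)-(h/u-c)p$, Lemmas \ref{lem:comp} and \ref{lem:grad} give (1) and (2).

We prove (3) by duality. Let $B$ be a ball about $y_0$, disjoint from $S$, in which (2) holds. Let $\zeta\in Lip_0(B)$ have bounded Laplacian. Given a bounded $k$ with compact support in $P\cap B$, solve $\Delta\phi=k$ with $\phi\in W^{1,2}_0(P\cap B)$. For $\gamma=(u+t)^{-2\kappa}$, \eqref{eq:hardy0} gives
\[
-\int k\gamma^2\phi=\int\big(|\nabla(\gamma\phi)|^2-\phi^2|\nabla\gamma|^2\big)\gs(1-16\kappa^2)\int|\nabla(\gamma\phi)|^2 .
\]
Using \eqref{eq:hardy} and letting $t\to0$, we obtain
\begin{equation}\label{eq:dual}
\big\|u^{-2\kappa}(|\nabla\phi|+|\phi|)\big\|_{L^2(P)}\ls C\|u^{1-2\kappa}k\|_{L^2(P)} .
\end{equation}

Write $\zeta\phi=ug$. By (1), $g$ is bounded and $|\nabla g|\ls C_\phi u^{-\kappa}$. By \eqref{eq:laps},
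\[
\int s\,\Delta(\theta_tug)=-2\int U\big(\omega,\nabla(\theta_tug)\big).
\]
Let $\Psi=(u\theta_t)'-1$. It is bounded, it vanishes on $\{u\gs2t\}$, and
\[
\Delta(\theta_tug)=\theta_t\Delta(ug)+g\Psi'-gw\Psi'+2u\theta_t'\ip p{\nabla g}.
\]
The Neumann condition, tested with $g\Psi$, gives $\int sg\Psi'=-\int_P\Psi\ip\omega{\nabla g}=O(t^{1-2\kappa})$. By \eqref{eq:wU} and \eqref{eq:layer}, the last two terms also contribute $O(t^{1-2\kappa})$. The gradients $\nabla(\theta_tug)$ are uniformly bounded, and $U\omega$ is integrable. Letting $t\to0$ therefore yields
\[
\int_Ps\,\Delta(\zeta\phi)=-2\int_PU\big(\omega,\nabla(\zeta\phi)\big).
\]
By (2), \eqref{eq:wU} and \eqref{eq:dual},
\[
\Big|\int\zeta sk\Big|\ls C\int_{P\cap B}(1+|U|)u^{-\kappa}(|\nabla\phi|+|\phi|)\ls C\|u^{1-2\kappa}k\|_{L^2(P)},
\]
with $C$ independent of $k$. Hence $u^{2\kappa-1}\zeta s\in L^2(P)$.
\end{proof}

\section{A Caccioppoli inequality and Liouville theorems}\label{sec:liou}

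Let $\omega$ be a vector field on $P$, defined up to sign, which is locally the gradient of a harmonic function. We say that $\omega$ has \emph{type} (N), respectively (D), if near each point of $F\setminus S$ it is the gradient of a Neumann, respectively Dirichlet, solution.

\begin{proposition}[Caccioppoli inequality]\label{prop:cacc}
There are absolute constants $\eps_0,C_*>0$ with the following property. Let $0<\eps\ls\eps_0$, and let $S$ correspond to $\kappa=\eps/4$ in Lemma \ref{lem:bdry}. If $\omega$ has type {\rm(N)} or {\rm(D)} and $0\ls\zeta\in Lip_0(Y\setminus S)$, then
\begin{equation}\label{eq:cacc}
\int_Pu^\eps\zeta^2\big|\nabla|\omega|^{1/2}\big|^2\ls C_*\int_Pu^\eps|\omega||\nabla\zeta|^2 .
\end{equation}
The boundary condition is needed only at points of $\supp\zeta$.
\end{proposition}

\begin{proof}
Let $W=U(\omega,\omega)p-U(p,\omega)\omega-sU\omega$. According to the type, define
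\[
\begin{array}{llll}
{\rm(N)}&a=1+\frac w2,&V=aM\omega+W+\frac32|\omega|^2Up,&\Xi=s\omega;\\[3pt]
{\rm(D)}&a=\frac54,&V=aM\omega+\frac14|\omega|^2Up,&\Xi=|\omega|^2p-s\omega .
\end{array}
\]
Put $\tau=|s|$ in case (N) and $\tau=|p\times\omega|$ in case (D). None of these depends on the sign of $\omega$. In both cases $\ip\Xi p=\tau^2$ and $|\Xi|=|\omega|\tau$. By Lemma \ref{lem:bdry} and \eqref{eq:wU},
\begin{equation}\label{eq:finite}
\int_{P\cap\supp\zeta}u^{\eps-2}\big(\tau^2+w|\omega|\big)<\infty .
\end{equation}

(i) \emph{The interior inequality.} Let $\sigma>0$ and $\lambda=1/\max\{|\omega|,\sigma\}$. We claim that in $P$,
\begin{equation}\label{eq:int}
\dv(\lambda V)\gs\lambda\Big(\tfrac12\big|\nabla|\omega|\big|^2+\tfrac18|\omega|^2|U|^2\Big)-C\sigma|U|^2 .
\end{equation}
In case (D), \eqref{eq:boch} gives
\[
\dv V\gs q:=\tfrac54|M|^2+\tfrac14|\omega|^2|U|^2+\tfrac12\ip{M\omega}{Up}.
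\]
In case (N), let $\Phi=s(Mp-U\omega)+\ip\omega{\nabla s}p-\ip p{\nabla s}\omega$. By \eqref{eq:comm}, $\dv\Phi=2|Mp|^2-2|U\omega|^2$. By \eqref{eq:A},
\[
V=(\tfrac12+w)M\omega+|\omega|^2Up+\tfrac12(A+\Phi).
\]
So \eqref{eq:boch}, Proposition \ref{prop:cross} and \eqref{eq:I} give
\begin{multline*}
\dv V\gs q:=a|M|^2+\tfrac32|\omega|^2|U|^2-2|U\omega|^2\\
+\ip{Mp}{U\omega}+\ip{M\omega}{Up}-s\ip MU .
\end{multline*}

It remains to bound $\lambda q+\ip{\nabla\lambda}V$ from below pointwise. On $\{|\omega|\ls\sigma\}$ we have $\nabla\lambda=0$ and $q\gs\frac12|M|^2-C|\omega|^2|U|^2$, which suffices. On $\{|\omega|>\sigma\}$ we may assume by homogeneity that $\omega=e_1$ in an orthonormal frame. We must then show that
\begin{equation}\label{eq:alg}
q-\ip{M\omega}V\gs\tfrac12|M\omega|^2+\tfrac18|U|^2 .
\end{equation}
In case (D) this follows from $|M|^2\gs\frac32|M\omega|^2$, because the left side is at least $\frac58|M\omega|^2+\frac14|U|^2-\frac14|M\omega||U|$.

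In case (N), write $p=(s,p')$ and
\[
M=\begin{pmatrix}M_{11}&M'^{\,T}\\M'&M^\circ-\frac12M_{11}{\rm Id}\end{pmatrix},\qquad
U=\begin{pmatrix}U_{11}&U'^{\,T}\\U'&U^\circ-\frac12U_{11}{\rm Id}\end{pmatrix},
\]
where $M^\circ,U^\circ$ are trace-free $2\times2$ matrices. Put $Up=(b_1,b')$, $z=U_{11}p'-sU'$ and $R=p'\otimes U'-sU^\circ$. Then $W=(-b_1,z)$ and
\[
\ip{Mp}{U\omega}-s\ip MU=-\tfrac12M_{11}b_1+\ip{M'}z+\ip{M^\circ}R .
\]
The terms with $M_{11}b_1$ and with $z$ cancel, and the left side of \eqref{eq:alg} equals
\begin{multline*}
a\big(\tfrac12M_{11}^2+|M'|^2+|M^\circ|^2\big)+\tfrac14U_{11}^2+|U'|^2+\tfrac32|U^\circ|^2\\
+\ip{M^\circ}R-\tfrac12\ip{M'}{b'} .
\end{multline*}
The last line is at least $-|M^\circ|^2-\frac14|R|^2-\frac12|M'|^2-\frac18|b'|^2$. Since $|p|\ls1$, we have
\[
a\gs1,\qquad|R|^2\ls|U'|^2+|U^\circ|^2,\qquad|b'|^2\ls\tfrac12U_{11}^2+|U'|^2+|U^\circ|^2 .
\]
So the left side of \eqref{eq:alg} is at least $\frac12|M\omega|^2+\frac3{16}U_{11}^2+\frac58|U'|^2+\frac98|U^\circ|^2$. As $|U|^2=\frac32U_{11}^2+2|U'|^2+|U^\circ|^2$, this proves \eqref{eq:alg}.

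(ii) \emph{The flux.} We have $\dv\Xi=M(\omega,p)\pm U(\omega,\omega)$, with the plus sign in case (N). In case (N) we use $\ip Wp=|p|^2U(\omega,\omega)-2sU(p,\omega)$. In case (D) we use $\big|\omega\otimes\omega-|\omega|^2p\otimes p\big|\ls C(\tau+w|\omega|)|\omega|$. Since $U(p,p)=-\frac12\ip p{\nabla w}$, in both cases
\begin{equation}\label{eq:flux}
\ip Vp=a\dv\Xi-\tfrac34|\omega|^2\ip p{\nabla w}+O\big((\tau+w|\omega|)|\omega||U|\big).
\end{equation}

(iii) \emph{Integration.} Put $\chi=u^\eps\theta_t^2$ and
\[
\mathcal N=\lambda^{1/2}\big(\zeta\big|\nabla|\omega|\big|+\zeta|\omega||U|+|\omega||\nabla\zeta|\big).
\]
Test \eqref{eq:int} with $\chi\zeta^2$, and integrate the first two terms of \eqref{eq:flux} by parts. We use $|\omega||\nabla\lambda|\ls\lambda|\nabla|\omega||$, $|\nabla a|\ls|U|$ and $\dv p=0$. The result is
\begin{multline}\label{eq:tested}
\int\chi\zeta^2\lambda\Big(\tfrac12\big|\nabla|\omega|\big|^2+\tfrac18|\omega|^2|U|^2\Big)
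\ls\int\chi''\zeta^2\lambda\Big(a\tau^2-\tfrac34|p|^2w|\omega|^2\Big)\\
+C\int\lambda^{1/2}\Big(|\chi'|\zeta(\tau+w|\omega|)+\chi|\omega||\nabla\zeta|\Big)\mathcal N+C\sigma\int\chi\zeta^2|U|^2,
\end{multline}
with absolute constants $C$.

On $\{u>2t\}$ we have $\chi'=\eps u^{\eps-1}$ and $\chi''=-\eps(1-\eps)u^{\eps-2}$. There the integrand containing $\chi'$ is at most
\[
u^{\eps-2}\zeta^2\lambda\big(\tfrac\eps2\tau^2+\eps^{3/2}w|\omega|^2\big)+C\sqrt\eps\,\chi\mathcal N^2 .
\]
Its first term is absorbed by $\chi''\zeta^2\lambda a\tau^2$.

On $\{t<u<2t\}$ we have $|\chi'|\ls C\chi^{1/2}u^{\eps/2-1}$ and $|\chi''|\ls Cu^{\eps-2}$. There the integrands containing $\chi'$ or $\chi''$ are at most $\sqrt\eps\,\chi\mathcal N^2+C_{\eps,\sigma}\zeta^2u^{\eps-2}(\tau^2+w|\omega|)$. By \eqref{eq:finite}, the integral of the last term tends to $0$ with $t$.

The remaining integrand containing $\mathcal N$ is at most $\gamma\chi\mathcal N^2+C\gamma^{-1}\chi|\omega||\nabla\zeta|^2$ for any $\gamma>0$. For small $\gamma$ and $\eps$, the left side of \eqref{eq:tested} absorbs the parts of $\mathcal N^2$ without $\nabla\zeta$.

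Let $t\to0$, and then $\sigma\to0$. The last term of \eqref{eq:tested} disappears by \eqref{eq:wU}. With $\psi=|\omega|^{1/2}$ we obtain
\begin{multline*}
\big(2-C\gamma-C\sqrt\eps\big)\int_Pu^\eps\zeta^2|\nabla\psi|^2\\
\ls\big(\tfrac34\eps+\eps^{3/2}\big)\int_Pu^{\eps-2}w\zeta^2\psi^2+\frac C\gamma\int_Pu^\eps\psi^2|\nabla\zeta|^2 .
\end{multline*}
The right side is finite by \eqref{eq:finite}. By \eqref{eq:stab}, its first term is at most $(\frac32+C\sqrt\eps)\int_Pu^\eps|\nabla(\zeta\psi)|^2$. Since $\frac32<2$, choosing $\gamma$ and $\eps_0$ small gives \eqref{eq:cacc}.
\end{proof}

From now on we fix $\eps\ls\min\{\eps_0,1/4\}$ with $C_*\eps^2<1$. This fixes $\delta$ and $S$.

\begin{proposition}[Liouville theorems]\label{prop:liou}
Let $u$ be a global minimizer.
\begin{enumerate}
\item If $u$ is homogeneous, then $\Gamma$ is connected.
\item $F$ has no non-empty subset which is both compact and relatively open.
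\item A double cover of $\overline P$ which is trivial outside a compact set is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\Gamma$ is a disjoint union of non-empty compact sets $\Gamma_0,\Gamma_1$. Solve the Dirichlet problem in $D$ with value $i$ on $\Gamma_i$, and extend the solution $h$ homogeneously of degree $0$. Then $\omega=\nabla h$ satisfies condition (D) away from the vertex. It is non-zero by Lemma \ref{lem:comp}, and $S$ contains at most the vertex.

Let $r$ be the distance from the vertex. The norm $|\omega|$ is homogeneous of degree $-1$, so $|\nabla|\omega|^{1/2}|^2\gs|\omega|/4r^2$. Apply \eqref{eq:cacc} with $\zeta=r^{-\eps/2}\varphi(\log r)$, where $0\ls\varphi\in Lip_0(\R)$. After dividing by the finite positive number $\int_Du^\eps|\omega|$, we get
\[
\frac14\int_\R\varphi^2\ls C_*\int_\R\Big(\frac{\eps^2}4\varphi^2+\varphi'^2\Big).
\]
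This fails when $\varphi$ varies slowly enough.

For (2) and (3) we use the following observation. Let $\omega$ have type (N) or (D), and suppose that
\begin{equation}\label{eq:hyp}
\int_P|\omega|^2<\infty,\qquad\int_{P\cap B_r(y)}|\omega|^2\ls Cr
\end{equation}
for small $r$, locally uniformly in $y\in F$. Then $\omega=0$.

Indeed, cutting off a small ball $B_r(y)$ with $y\in S$ adds at most $Cr^\eps$ to the right side of \eqref{eq:cacc}. As $\mathscr H^\eps(S)=0$, \eqref{eq:cacc} holds for all $0\ls\zeta\in Lip_0(Y)$. A cut-off at radius $R\to\infty$ makes the right side $O(R^{\eps-1/2})$. So $|\omega|$ is constant on $P$, and it vanishes because $|P|=\infty$.

(2) Let $F_1$ be such a subset. Choose $h_0\in Lip_0(Y)$, with values in $[0,1]$, equal to $1$ near $F_1$ and to $0$ near $F\setminus F_1$. Minimize $\int_P|\nabla h|^2$, with $h-h_0$ in the completion of $Lip_0(P)$ for this energy. The minimizer lies in $L^6$ and satisfies $0\ls h\ls1$. Its gradient has type (D), and \eqref{eq:hyp} holds by Caccioppoli's inequality. So $h=0$ on $P$. But $|h-1|\ls Cu$ near $F_1$ by Lemma \ref{lem:comp}, a contradiction.

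(3) Consider the flat real line bundle associated with the cover. It has a Lipschitz section $f_0$ with $|f_0|\ls1$, which is parallel of norm $1$ outside a compact set. Minimize $\int_P|\nabla f|^2$, with $f-f_0$ in the completion of the $W^{1,2}(P)$ sections with bounded support. By \eqref{eq:sob}, the minimizer exists and $f-f_0\in L^6$. By truncation, $|f|\ls1$.

The field $\omega=\nabla f$ has type (N), and again \eqref{eq:hyp} holds. So $f$ is parallel on $P$, and $|f|=1$ because $|P|=\infty$. Thus $f$ is a section of the cover over $P$. By the last assertion of Lemma \ref{lem:conn}, it extends continuously to $\overline P$.
\end{proof}

\section{Topology of global minimizers}

In this section we prove Theorem \ref{thm:global}.

\begin{lemma}[Conical annuli]\label{lem:ann}
Suppose that $(Y_j,u_j,y_j)$ converges to a homogeneous minimizer based at its vertex, and let $d_j=d(\cdot,y_j)$. For large $j$, the set $F_j\cap\{1\ls d_j\ls2\}$ is non-empty and lies in one path component of $(F_j\setminus S_j)\cap\{1/2<d_j<3\}$.
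\end{lemma}

\begin{proof}
The limit space has Euclidean tangent cones on $F$ away from the vertex. By volume convergence, there is $r_0\in(0,1/10)$ such that, for large $j$, $(y,r_0)$ is $\delta$-regular for all $y\in F_j\cap\{1/2\ls d_j\ls3\}$. The set $[1,2]\times\Gamma$ is connected by Proposition \ref{prop:liou}(1). So by (M2), any two points of $F_j\cap\{1\ls d_j\ls2\}$ are joined by a chain in $F_j\cap\{3/4<d_j<5/2\}$ with steps less than $r_0/10$. Now apply (R2).
\end{proof}

\begin{lemma}
The space $Y$ is homeomorphic to $\R^3$.
\end{lemma}

\begin{proof}
Let $(C(Z),u_\infty)$ be a homogeneous blow-down, and suppose that $Z\cong\mathbb{RP}^2$. Lift $u_\infty$ to a function $\tilde u$ on the cone over the double cover $\tilde Z\cong\mathbb S^2$, with deck involution $\iota$.

Let $u'$ minimize $J_1$ on a ball about the vertex, with boundary values $\tilde u$. Then so does $u'\circ\iota$. So does $\max\{u',u'\circ\iota\}$, since the sum of the energies is unchanged by passing to the maximum and the minimum. This last function descends to a competitor for $u_\infty$. Hence $\tilde u$ is a global minimizer.

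By Lemma \ref{lem:conn} and Proposition \ref{prop:liou}(1), the domain $\tilde D\subset\mathbb S^2$ and its boundary are connected. So $\tilde D\cong\R^2$. But $\iota$ acts freely on $\tilde D$, and the plane has no free involution.

Thus $Z\cong\mathbb S^2$, and $C(Z)$ is orientable. By (T1), $Y$ is orientable, and then so are all its tangent cones. Now (T2) applies.
\end{proof}

\begin{lemma}\label{lem:planar}
The surface $\Sigma=F\setminus S$ is connected, unbounded and planar.
\end{lemma}

\begin{proof}
(i) Suppose that $\Sigma$ has a bounded component $\Sigma_1$. Let $y\in\overline{\Sigma_1}\setminus\Sigma_1$. Then $\Sigma_1$ crosses all small annuli about $y$. By Lemma \ref{lem:ann} along a conical sequence, there is $r_y>0$ with $F\cap\{r_y\ls d(\cdot,y)\ls2r_y\}\subset\Sigma_1$. Cover the compact set $\overline{\Sigma_1}\setminus\Sigma_1$ by finitely many balls $B_{r_y}(y)$. The union of $\Sigma_1$ with the corresponding sets $F\cap B_{2r_y}(y)$ is compact and open in $F$. This contradicts Proposition \ref{prop:liou}(2).

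So all components are unbounded. By Lemma \ref{lem:ann} along a conical sequence $r_j\to\infty$, there is exactly one.

(ii) We use \v Cech cohomology with $\mathbb Z_2$ coefficients. Suppose that $\Sigma$ is not planar. Then there are $\alpha,\alpha'\in H^1_c(\Sigma)$ whose product is the class $[pt]$ of a point. Regard them as classes on $F$.

Since $H^2_c(Y)=0$, the Mayer-Vietoris sequence of $Y=\overline P\cup E$ gives $\alpha=\alpha_P|_F+\alpha_E|_F$, with $\alpha_P\in H^1_c(\overline P)$ and $\alpha_E\in H^1_c(E)$. The same holds for $\alpha'$. By Proposition \ref{prop:liou}(3), $\alpha_P$ and $\alpha'_P$ vanish in $H^1(\overline P)$. So their products with compactly supported classes vanish, and $[pt]=(\alpha_E\smile\alpha_E')|_F$. Therefore the coboundary of $[pt]$ in $H^3_c(E\setminus F)$ is zero.

On the other hand, let $O\subset\Sigma$ be an open disk. Let $\mathcal U$ be the component of the open set $(Y\setminus F)\cup O$ containing $O$. By (M1), $\mathcal U\setminus O$ meets both $P$ and $E\setminus F$. The exact sequence
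\[
\mathbb Z_2=H^2_c(O)\to H^3_c(\mathcal U\setminus O)\to H^3_c(\mathcal U)=\mathbb Z_2
\]
shows that $\mathcal U\setminus O$ has exactly two components, and that the coboundary of $[pt]$ is non-zero on each. One of them is a component of $E\setminus F$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Lemma \ref{lem:ann}, $\Sigma$ is dense in $F$. So $F\cup\{\infty\}$ is a compactification of $\Sigma$, and its remainder $S\cup\{\infty\}$ is totally disconnected.

Let $y\in S$, and take a conical sequence $r_j\to0$ at $y$. Every point of $\Sigma\cap B_{r_j}(y)$ is joined in $\Sigma$ to distant points. So by Lemma \ref{lem:ann}, $\Sigma\cap B_{r_j}(y)$ lies in one component of $\Sigma\cap B_{3r_j}(y)$ for large $j$. The same argument applies at $\infty$. Hence each point of the remainder corresponds to exactly one end of $\Sigma$, and $F\cup\{\infty\}$ is the end compactification of $\Sigma$. For a connected planar surface this is $\mathbb S^2$ \cite{Ric63}. Therefore $F\cong\R^2$.

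Suppose that there is no constant $\Lambda(v)$. After rescaling, we find $(Y_j,u_j,y_j)$ such that $F_j\cap B_1$ is not contractible in $F_j\cap B_j$, where balls are centered at $y_j\in F_j$. By (M2), Lemma \ref{lem:grad} and a diagonal argument, there are $R_j\to\infty$ with $3R_j\ls j$ such that the rescalings at $(y_j,R_j)$ subconverge to a homogeneous minimizer. We work in these rescalings. Let $\mathcal A$ be the path component given by Lemma \ref{lem:ann}.

Since $F_j$ is connected and unbounded, each point of $F_j\cap B_1$ is joined to $\mathcal A$ within $F_j\cap B_3$. A Jordan curve in $F_j\cap B_{1/2}$ misses $\mathcal A$. Its exterior in the plane $F_j$ is unbounded, so it meets $\mathcal A$, and hence contains $\mathcal A$. Its interior therefore lies in $B_1$.

Thus the inclusion $F_j\cap B_{1/2}\subset F_j\cap B_3$ is trivial on $\pi_0$ and on $\pi_1$. An open subset of the plane has the homotopy type of a graph, so this inclusion is null-homotopic. This contradicts the choice of $u_j$.
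\end{proof}

\section{Regularity of the free boundary}\label{sec:main}

It remains to pass from blow-up limits to the free boundary itself. We use the following version of Reifenberg's theorem, whose proof adapts \cite{Pet90,GPW90}.

\begin{lemma}\label{lem:reif}
Let $F$ be a finite-dimensional, locally compact, separable metric space. Suppose that each compact subset has a constant $\Lambda$ with the following property. Whenever the $y_j$ lie in this subset and $r_j\to0$, a subsequence of $(F,d/r_j,y_j)$ converges in the pointed Gromov-Hausdorff sense to a proper $\Lambda$-linearly contractible space homeomorphic to $\R^2$. Then $F$ is a locally linearly contractible topological surface.
\end{lemma}

\begin{proof}
We work in a relatively compact open set and at small scales. By hypothesis, $F$ is then as close as we wish, on any bounded range of scales, to one of the limit spaces. We call that space the model.

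(i) A map from the vertices of a finite simplicial complex is \emph{$a$-fine} if adjacent vertices have images at distance at most $a$. Given $k$ and $\gamma'>0$, there is $\gamma>0$ such that the following holds for small $r$. Any $\gamma r$-fine map of a triangulated $k$-sphere into $B_r(y)$ extends to a $\gamma'r$-fine map of a triangulated ball, with the same boundary, into $B_{3\Lambda r}(y)$.

Indeed, move the vertices to the model. Extend continuously over the simplices, with images of diameter at most $C\gamma r$, and contract the resulting sphere. Subdivide the contraction finely and move its vertices back. A collar joins the original triangulation of the sphere to its subdivision.

Now take an $a$-fine map into $F$ from a complex of dimension at most $n$, with $a$ small. Apply the above to the skeleta in turn, with much smaller fineness on the lower skeleta. We get a subdivision and an $a/2$-fine extension, in which the vertices lying in each old simplex have images in a set of diameter at most $C_na$. Repeating this indefinitely gives, as a uniform limit, a continuous extension under which simplices have diameter at most $C_n'a$.

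Suppose that a continuous map is already given on a subcomplex, and sends simplices to sets of diameter at most $a$. We can keep it, by using it on fine subdivisions at each stage. In particular, maps of $k$-spheres into $B_r(y)$ are null-homotopic in $B_{C_kr}(y)$ for small $r$.

Since $F$ is finite-dimensional, the nerve arguments of \cite{Pet90} now apply. They show that $F$ is an ANR and is locally linearly contractible. They also give continuous Gromov-Hausdorff approximations between large balls of $F$ and of the model, which are mutually inverse up to homotopies with small tracks.

(ii) Fix $y$ and $k$. Let $\mathcal H(\rho)=H_k(F,F\setminus\overline B_\rho(y);\mathbb Z)$, and let $\mathcal H'(\rho)$ be the same group for the model. By (i) and excision, on any bounded range of small scales there are maps
\[
\mathcal H(\rho)\to\mathcal H'(\rho/2),\qquad\mathcal H'(\rho)\to\mathcal H(\rho/2).
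\]
They commute with the natural maps, and their compositions are the natural maps.

By duality in the plane, $\mathcal H'(\rho)=\check H^{2-k}(\overline B_\rho)$. So the image of $\mathcal H'(\rho)\to\mathcal H'(\rho/2\Lambda)$ is zero for $k\ne2$, and is generated by the fundamental class for $k=2$.

Let $\mathcal I(\rho)$ be the image of $\mathcal H(\rho)\to\mathcal H(\rho/8\Lambda)$. It follows that $\mathcal I(\rho)=0$ for $k\ne2$. For $k=2$, it is generated by the image of the fundamental class of the model. This element has infinite order, since it maps back to the fundamental class. So $\mathcal I(\rho)\to\mathcal I(\rho/2)$ is an isomorphism of infinite cyclic groups for all small $\rho$.

Hence $H_k(F,F\setminus\{y\})=\varinjlim\mathcal I(\rho)$ is $\mathbb Z$ for $k=2$ and is zero otherwise. An ANR homology $2$-manifold is a surface \cite[Theorem V.16.32]{Bre97}.
\end{proof}

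\begin{proof}[Proof of Theorem \ref{thm:main}]
By (M2) and Theorem \ref{thm:global}, Lemma \ref{lem:reif} applies to $F$. This proves (1) and (2).

The measure $\nu=\sum_i\Delta u_i$ is non-negative and is supported on $F$. We claim that $cr^2\ls\nu(B_r(y))\ls Cr^2$ for $y$ in a compact subset of $F$ and small $r$. The upper bound follows by testing with a cut-off function, since $\bu$ is locally Lipschitz. If the lower bound failed, some blow-up limit would be harmonic near a point of its free boundary. This contradicts the strong maximum principle. So $F$ is locally Ahlfors $2$-regular.

By Wildrick \cite[Theorem 1.1]{Wil10}, a proper, locally Ahlfors $2$-regular, locally linearly contractible surface is locally quasisymmetric to the disk. We can make $F$ proper by a locally bi-Lipschitz change of distance: if $\Omega\neq X$, add $|g(y)-g(y')|$ to $d(y,y')$, where $g=1/d(\cdot,X\setminus\Omega)$. So this theorem applies to each component of $F$. Finally, a quasisymmetric homeomorphism between bounded connected spaces is biH\"older \cite[Corollary 11.5]{Hei01}. This proves (3).
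\end{proof}

\begin{thebibliography}{AnBS19}\small

\bibitem[All17]{All17} M. Allen, \emph{A free boundary problem on three-dimensional cones}, J. Differential Equations 263 (2017).

\bibitem[AC81]{AC81} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).

\bibitem[AH18]{AH18} L. Ambrosio, S. Honda, \emph{Local spectral convergence in $RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).

\bibitem[AnBS19]{AnBS19} G. Antonelli, E. Bru\`e, D. Semola, \emph{Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces}, Anal. Geom. Metr. Spaces 7 (2019).

\bibitem[BW26]{BW26} A. Bellati, K.-H. Wang, \emph{Quantitative volume estimate on singular sets of one-phase free boundary problems in Ricci limit spaces}, arXiv:2610.20986.

\bibitem[BB11]{BB11} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS, 2011.

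\bibitem[Bre97]{Bre97} G. E. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem[BBP24]{BBP24} C. Brena, E. Bru\`e, A. Pigati, \emph{Lower Ricci curvature bounds and the orientability of spaces}, arXiv:2412.19288.

\bibitem[BNS22]{BNS22} E. Bru\`e, A. Naber, D. Semola, \emph{Boundary regularity and stability for spaces with Ricci bounded below}, Invent. Math. 228 (2022).

\bibitem[BPS24]{BPS24} E. Bru\`e, A. Pigati, D. Semola, \emph{Topological regularity and stability of noncollapsed spaces with Ricci curvature bounded below}, arXiv:2405.03839.

\bibitem[CJK04]{CJK04} L. A. Caffarelli, D. Jerison, C. E. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004).

\bibitem[CSY18]{CSY18} L. A. Caffarelli, H. Shahgholian, K. Yeressian, \emph{A minimization problem with free boundary related to a cooperative system}, Duke Math. J. 167 (2018).

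\bibitem[CSZ97]{CSZ97} H.-D. Cao, Y. Shen, S. Zhu, \emph{The structure of stable minimal hypersurfaces in $\R^{n+1}$}, Math. Res. Lett. 4 (1997).

\bibitem[CZZ]{CZZ} C.-K. Chan, H.-C. Zhang, X.-P. Zhu, \emph{One-phase free boundary problems on RCD metric measure spaces}, arXiv:2112.06962.

\bibitem[CC97]{CC97} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem[DPG16]{DPG16} G. De Philippis, N. Gigli, \emph{From volume cone to metric cone in the nonsmooth setting}, Geom. Funct. Anal. 26 (2016).

\bibitem[DPG18]{DPG18} G. De Philippis, N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem[DSS20]{DSS20} D. De Silva, O. Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations 269 (2020).

\bibitem[Gig18]{Gig18} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).

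\bibitem[GPW90]{GPW90} K. Grove, P. Petersen, J.-Y. Wu, \emph{Geometric finiteness theorems via controlled topology}, Invent. Math. 99 (1990).

\bibitem[Han18]{Han18} B.-X. Han, \emph{Ricci tensor on $RCD^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018).

\bibitem[Hei01]{Hei01} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[Jia14]{Jia14} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014).

\bibitem[Ket15a]{Ket15a} C. Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. 103 (2015).

\bibitem[Ket15b]{Ket15b} C. Ketterer, \emph{Obata's rigidity theorem for metric measure spaces}, Anal. Geom. Metr. Spaces 3 (2015).

\bibitem[Lin23]{Lin23} S. Lin, \emph{A note on Bernoulli type free boundary problem on collapsed $RCD(K,N)$-spaces}, arXiv:2304.08117.

\bibitem[LS23]{LS23} A. Lytchak, S. Stadler, \emph{Ricci curvature in dimension 2}, J. Eur. Math. Soc. 25 (2023).

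\bibitem[MN19]{MN19} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).

\bibitem[Pal91]{Pal91} B. Palmer, \emph{Stability of minimal hypersurfaces}, Comment. Math. Helv. 66 (1991).

\bibitem[Pet90]{Pet90} P. Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. 31 (1990).

\bibitem[Ric63]{Ric63} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963).

\bibitem[Ros06]{Ros06} A. Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. 74 (2006).

\bibitem[W26]{W26} K.-H. Wang, \emph{Dimension bound of singular set of one-phase free boundary problems in spaces with two-sided Ricci bound}, arXiv:2604.13324.

\bibitem[Wil10]{Wil10} K. Wildrick, \emph{Quasisymmetric structures on surfaces}, Trans. Amer. Math. Soc. 362 (2010).

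\end{thebibliography}

\end{document}
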